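\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\Po}{{\rm P}_{\omega}}
\newcommand{\Eo}{{\rm E}_{\omega}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\var}{{\rm Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Classification of strong quenched limit laws]{The strong quenched limit laws of transient random walks in one-dimensional random environments}
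\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the limit theorems that a transient nearest neighbour random walk on $\Z$ can obey in almost every frozen environment, allowing the centering and the scaling to depend on the environment. In any stationary ergodic environment, and in any sparse one, a limit law of the hitting times is either normal or exponential. For i.i.d.\ environments both laws occur, and we give a necessary and sufficient condition for each. In i.i.d.\ and sparse environments the position of the walk has a limit law if and only if an explicit moment condition holds, and the limit is then normal. No uniform ellipticity, regular variation or non-lattice condition is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A random walk in a random medium can be studied by averaging over the medium, or by drawing the medium once and keeping it fixed. The basic question in the second, quenched, setting is whether the walk satisfies a limit theorem in almost every sample of the medium. For transient walks on $\Z$ two kinds of answers are known. If the traps are weak, there is a central limit theorem. For several families of environments whose traps have heavy power tails, there is no limit law at all. This leaves open which limit laws are possible in general, and exactly when they occur.

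We answer the first question for the hitting times in all stationary ergodic environments. We answer the second for both the hitting times and the position in all i.i.d.\ environments satisfying Solomon's transience condition. It turns out that the alternative between a normal limit and no limit is incomplete: there is exactly one more possibility.

\subsection{General setting}

Let $\omega=(\omega_x)_{x\in\Z}$ be a random element of $(0,1)^{\Z}$ with law $\P$. Under the quenched law $\Po^x$, the Markov chain $X=(X_n)_{n\ge0}$ starts at $x$, and from a site $u$ it jumps to $u+1$ with probability $\omega_u$ and to $u-1$ otherwise. We write $\Po=\Po^0$, and $\PP=\int\Po\,\P({\rm d}\omega)$ for the annealed law. The hitting times are
\[
T_n=\inf\{k\ge 0: X_k=n\}.
\]
We say that $T=(T_n)$ \emph{has a limit law in $\omega$} if there are numbers $A_n(\omega)>0$ and $C_n(\omega)$ such that $(T_n-C_n)/A_n$ converges in distribution under $\Po$ to a non-degenerate law. The same phrase is used for $X$. A limit law is determined up to an increasing affine map, and the words \emph{normal} and \emph{exponential} are understood in this sense. A strong quenched limit theorem asserts that a limit law exists in almost every $\omega$.

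We call the environment \emph{block ergodic} if it comes with an increasing sequence of random integers $(S_k)_{k\in\Z}$, $S_0=0$, such that the finite words $(\omega_x)_{S_{k-1}<x\le S_k}$ form a stationary ergodic sequence. Every stationary ergodic environment is block ergodic, with $S_k=k$.

\subsection{Independent identically distributed environment}

Let the $\omega_x$ be i.i.d.\ and put $\rho=(1-\omega_0)/\omega_0$. The walk tends to $+\infty$ if $\E\log\rho<0$ \cite{Sol}. Suppose that $\E\rho^\alpha=1$ for some $\alpha>0$, that $\E\rho^\alpha\log^+\rho<\infty$, and that $\log\rho$ is non-lattice. The annealed limits are then governed by stable laws of index $\min(\alpha,2)$ \cite{KKS}.

For $\alpha>2$, strong quenched central limit theorems were proved by Alili \cite{Ali} for $T$, and by Goldsheid \cite{Gol} and Peterson \cite{PetT} for $X$. Peterson and Zeitouni \cite{PZ} and Peterson \cite{Pet} proved that there is no strong quenched limit for $\alpha\in(0,1)$ and $\alpha\in(1,2)$, respectively. The values $\alpha=1$ and $\alpha=2$ were left open in \cite{Pet}. For $\alpha<2$ the quenched law of $T_n$, seen as a random measure, converges in distribution \cite{DG,ESTZ,PS}. Such results are called weak quenched limit theorems. Under uniform ellipticity, Dolgopyat and Goldsheid \cite{DG} also treat the hitting times for $\alpha=1$ and $\alpha=2$. For $\alpha=2$ they prove a quenched central limit theorem in probability, and point out that it does not hold almost surely. The negative results all rely on a power asymptotic for the tail of the depth of a trap.

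\subsection{Sparse random environment}

This model was introduced in \cite{MRS}. Let $(\xi_k,\lambda_k)_{k\in\Z}$ be independent copies of a vector $(\xi,\lambda)\in\N\times(0,1)$, whose coordinates may be dependent. Let $S_0=0$ and $S_k-S_{k-1}=\xi_k$. Put $\omega_{S_k}=\lambda_k$ at the \emph{marked} sites $S_k$, and $\omega_x=1/2$ elsewhere. Write $\rho=(1-\lambda)/\lambda$ and $\rho_k=(1-\lambda_k)/\lambda_k$. This environment is block ergodic, even if $\E\xi=\infty$, and $\xi\equiv1$ gives the i.i.d.\ model. In both models our standing assumption is
\begin{equation}\label{eq:trans}
\E\log\rho\in[-\infty,0),\qquad \E\log\xi<\infty,
\end{equation}
under which $X_n\to+\infty$ a.s.\ \cite{MRS}.

Annealed limit theorems were obtained in \cite{BDIMR,BDIM}. Our starting point is the work of Buraczewski, Dyszewski and Ko{\l}odziejska \cite{BDK}. They assume that the tail of $\xi$ is regularly varying with index $-\beta\in(-4,0)$, together with moment conditions under which the gaps dominate the drifts. They show that $T$ has no strong quenched limit, and they identify its weak quenched limits.

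\medskip
Section~\ref{sec:main} contains the results and Section~\ref{sec:aux} the tools. In Section~\ref{sec:types} we show that only two limit laws are possible. The necessity of our criteria is proved in Section~\ref{sec:absence} and their sufficiency in Section~\ref{sec:proof}.

\section{Strong quenched limit laws}\label{sec:main}

Below, $\cN$ is a standard normal variable and $\cE$ is an exponential variable of mean one. The first theorem needs no mixing or moment assumption.

\begin{thm}\label{thm:types}
Let the environment be block ergodic and let $X_n\to+\infty$ $\PP$-a.s. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] for $\P$-a.e.\ $\omega$, $T$ has a normal limit law in $\omega$;
\item[(ii)] for $\P$-a.e.\ $\omega$, $T$ has an exponential limit law in $\omega$;
\item[(iii)] for $\P$-a.e.\ $\omega$, $T$ has no limit law in $\omega$.
\end{enumerate}
If $\EE T_{S_1}^\eps<\infty$ for some $\eps>0$, then {\rm (ii)} does not occur.
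\end{thm}

Transience cannot be dropped, since for $\omega\equiv 1/2$ the limit is $1/2$-stable.

In the sparse model, case (i) is characterised by the condition
\begin{equation}\label{eq:M}
\E\rho^2<1,\qquad \E\xi^4<\infty,\qquad \E[\xi^2\rho^2]<\infty .
\end{equation}
The same condition decides whether the position has any limit law.

\begin{thm}\label{thm:sparse}
Consider a sparse environment satisfying \eqref{eq:trans}.
\begin{enumerate}
\item[(a)] If \eqref{eq:M} holds, there are constants $\mu,\sigma\in(0,\infty)$ such that for $\P$-a.e.\ $\omega$, under $\Po$,
\[
\frac{T_n-\Eo T_n}{\sigma\sqrt n}\Rightarrow\cN,\qquad
\frac{X_n-x_n}{\sigma\mu^{-3/2}\sqrt n}\Rightarrow\cN,
\]
where $x_n=\max\{x\ge0:\Eo T_x\le n\}$.
\item[(b)] If \eqref{eq:M} fails, then for $\P$-a.e.\ $\omega$, $X$ has no limit law and $T$ has no normal limit law in $\omega$. If moreover $\E\rho^\eps+\E\xi^\eps<\infty$ for some $\eps>0$, then $T$ has no limit law at all.
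\end{enumerate}
\end{thm}

Part (b) contains the non-existence of limit laws shown in \cite{PZ,Pet} and in \cite[Theorem 2.1]{BDK}, and extends the latter to the position. It also covers $\alpha\in\{1,2\}$, lattice environments, irregular tails, and every competition between gaps and drifts.

We turn to the exponential law in an i.i.d.\ environment. Let $V_n=\sum_{i=1}^n\log\rho_i$ be the potential, and define the length and the height of its first excursion by
\[
\nu=\min\{n\ge1:V_n<0\},\qquad H=\max_{0\le n<\nu}V_n .
\]
The criterion is
\begin{equation}\label{eq:P}
H\text{ is unbounded and }\quad\sum_{k\ge0}\P[H\le k+1\mid H>k]^2<\infty .
\end{equation}

\begin{thm}\label{thm:iid}
Consider an i.i.d.\ environment with $\E\log\rho\in[-\infty,0)$.
\begin{enumerate}
\item[(i)] If $\E\rho^2<1$, then $T$ and $X$ have normal limit laws in a.e.\ $\omega$.
\item[(ii)] If \eqref{eq:P} holds, then for a.e.\ $\omega$ we have $T_n/\Eo T_n\Rightarrow\cE$ under $\Po$, while $X$ has no limit law in $\omega$.
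\item[(iii)] In all other cases, for a.e.\ $\omega$, neither $T$ nor $X$ has a limit law in $\omega$.
\end{enumerate}
\end{thm}

Thus a strong quenched limit theorem, which is lost when $\E\rho^2$ reaches $1$, reappears when the disorder is strong enough.

\begin{cor}\label{cor:ex}
In the setting of Theorem~\ref{thm:iid}, suppose that $\P[\log\rho>x]=e^{-x^a}$ for large $x$, where $0<a<1$. Then, almost surely, $T$ has an exponential limit law if $a<1/2$ and no limit law if $a\ge1/2$. If $\P[\log\rho>x]=x^{-a}$ for large $x$, where $a>1$, then $T$ almost surely has an exponential limit law.
\end{cor}

The series in \eqref{eq:P} is the one found by Pruitt \cite{Pru} to decide whether the largest term of an i.i.d.\ sum almost surely dominates the sum. Ratios of sums to maxima also govern quenched localisation in the Bouchaud trap model with slowly varying traps \cite{CM}. The idea of testing a limit law against a convolution identity is taken from \cite[Section 4]{BDK}, where the identity comes from one long gap. Here it comes from Poincar\'e recurrence, which is why no information about the environment is needed.

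We do not determine when (ii) of Theorem~\ref{thm:types} holds in a sparse environment with $\xi\not\equiv1$ in which $\xi$ or $\rho$ has no moment of positive order. Nor do we classify the limit laws of $X$ in general ergodic environments.

\section{Auxiliary results}\label{sec:aux}

The letters $C$ and $C(\omega)$ denote finite constants that may change from line to line. We use the following consequence of the Kochen--Stone lemma \cite{KS}.
\begin{itemize}
\item[(KS)] Let the events $E_k$ be pairwise independent with $\sum_k\P[E_k]=\infty$. If $F_k\subset E_k$ and $\P[F_k]\ge\theta\P[E_k]$ for large $k$, then $\P[F_k\text{ i.o.}]\ge\theta^2$.
\end{itemize}

\subsection{Hitting times}

In this subsection $\omega$ is fixed, and intervals are intervals of integers. Put $r_x=(1-\omega_x)/\omega_x$ and $\Pi_I=\prod_{x\in I}r_x$. Two intervals \emph{touch}, written $I\sim J$, if their union is an interval. Otherwise they are \emph{separated}. For an interval $A$ define
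\[
m(A)=\sum_{I}\Pi_I,\quad v(A)=\sum_{I\sim J}\Pi_I\Pi_J,\quad
W(A)=\sum_{\max I=\max A}\Pi_I,\quad R(A)=\sum_{\min I=\min A}\Pi_I .
\]
The sums run over non-empty finite intervals $I,J\subset A$, and pairs are ordered. For finite $A$ we have $\Pi_A\le W(A)\le m(A)$ and $R(A)\le m(A)$. If $B$ begins just after $A$ ends, then
\begin{equation}\label{eq:concat}
m(A\cup B)=m(A)+m(B)+W(A)R(B),\qquad W(A\cup B)=W(B)+W(A)\Pi_B .
\end{equation}
We abbreviate $W^x=W((-\infty,x])$.

For $A=[a,b]$, let $\bar T_A$ be the hitting time of $b+1$ by the walk that starts at $a-1$ and always steps to the right from $a-1$. Let $\theta_1\ge\theta_2\ge\dots$ be the eigenvalues of its transition matrix restricted to $[a-1,b]$. They lie in $(-1,1)$, and the spectrum is symmetric about $0$. A classical theorem on birth and death chains (\cite{KM}; see \cite{Fil} for discrete time) states that
\[
\Eo u^{\bar T_A}=\prod_j\frac{(1-\theta_j)u}{1-\theta_ju}.
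\]
Let $y_j(A)=\theta_j^2/(1-\theta_j^2)$ if $\theta_j>0$, and $y_j(A)=0$ for all other $j$. Write $y=y_1$. Pairing $\theta_j$ with $-\theta_j$ gives
\[
\bar T_A=|A|+1+2L_A ,
\]
where the number $L_A$ of left steps is distributed as a sum of independent geometric variables on $\{0,1,\dots\}$ with means $y_j(A)$. Put $s(A)^2=\var_\omega L_A=\sum_jy_j(1+y_j)$.

\begin{lem}\label{lem:spec}
Let $A$ be a finite interval.
\begin{enumerate}
\item[(a)] $\sum_jy_j(A)=m(A)$ and $\sum_jy_j(A)^2=v(A)$.
\item[(b)] If $A'$ is $A$ with one end point removed, then $y_{j+1}(A)\le y_j(A')\le y_j(A)$. In particular $y$ is monotone under inclusion.
\item[(c)] For each $x\in A$, $\sum_{I:\,x\in I\subset A}\Pi_I\le1+y(A)$.
\item[(d)] If $A',A''\subset A$ are separated, then $y(A')y(A'')\le4(1+y_1(A))(1+y_2(A))$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D_x=1/\Eo(1-z)^{L_{[a,x]}}$ and $D_{a-1}=D_{a-2}=1$. Conditioning on the first step from $x$ gives
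\[
D_x-D_{x-1}=r_x(D_{x-1}-D_{x-2})+r_xzD_{x-2}.
\]
By induction,
\begin{equation}\label{eq:poly}
\prod_j(1+y_j(A)z)=D_b=\sum_{B\subset A}z^{c(B)}\prod_{x\in B}r_x ,
\end{equation}
where $B$ runs over all subsets of $A$ and $c(B)$ is the number of its connected components. Compare the coefficients of $z$ and $z^2$.

(b) For the right end point this is Cauchy's interlacing theorem. The left end point follows, because \eqref{eq:poly} is invariant under reversal of the word $(r_x)_{x\in A}$.

(c) This is the easy half of Hardy's inequality, cf.\ \cite{Mic}. Give the edge $\{x,x+1\}$ a conductance $g_x$, with $g_{x-1}/g_x=r_x$. Put $\pi(x)=g_{x-1}+g_x$ for $x\in A$ and $\pi(a-1)=g_{a-1}$. The numbers $\Lambda_j=1/(1-\theta_j)$ are the eigenvalues of the form $\sum\pi(x)f(x)^2$ relative to
\[
\cD(f)=\sum_{x=a-1}^bg_x(f(x+1)-f(x))^2,\qquad f(b+1)=0 .
\]
They satisfy $\Lambda_j\le2(1+y_j)$ and $\Lambda_1\ge1+y_1$. Take $f=1$ on $[a-1,x]$ and harmonic to the right of $x$. This gives $\Lambda_1\ge2\sum_{i=a}^xg_{i-1}\sum_{j=x}^bg_j^{-1}$, and it remains to note that $g_{i-1}/g_j=\Pi_{[i,j]}$.

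(d) Let $A'$ lie to the left of $A''$. Let $f'$ and $f''$ be the top eigenfunctions for $A'$ and $A''$, extended by constants to the left and by zero to the right, and normalised so that $\cD=1$. Their gradients live on disjoint sets of edges, so they are $\cD$-orthonormal. By the min-max principle their Gram determinant in $L^2(\pi)$ is at most $\Lambda_1(A)\Lambda_2(A)$. By Lagrange's identity, and since $f'$ vanishes to the right of $A'$, this determinant equals
\[
\sum_{x<u}\pi(x)\pi(u)\big(f'(x)f''(u)-f'(u)f''(x)\big)^2
\ge\sum_{x\le\max A'}\pi(x)f'(x)^2\sum_{u>\max A'}\pi(u)f''(u)^2 .
\]
The right-hand side is at least $\Lambda_1(A')\Lambda_1(A'')$.
\end{proof}

\begin{lem}\label{lem:limits}
Let $A_n$ be intervals, possibly in different environments, with $s(A_n)\to\infty$. Let $\hat L_n=(L_{A_n}-m(A_n))/s(A_n)$ and $t_n=y(A_n)/s(A_n)$. Then $(\hat L_n)$ is tight, its first three moments converge along each weakly convergent subsequence, and each limit point is atomless. Moreover,
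\[
\hat L_n\Rightarrow\cN\iff \Eo\hat L_n^3\to0\iff t_n\to0,
\qquad\qquad \hat L_n\Rightarrow\cE-1\iff t_n\to1 .
\]
\end{lem}

\begin{proof}
A geometric variable with mean $y$ has variance $w=y(1+y)$, third cumulant $w(1+2y)$ and fourth cumulant $w(1+6w)$. Hence $\Eo\hat L_n^4$ is bounded and
\[
2t_n^3\le\Eo\hat L_n^3\le2t_n+1/s(A_n).
\]
If $t_n\to0$, Lyapunov's condition holds. If $t_n\to1$, one geometric summand carries asymptotically all the variance. The converses follow from the displayed bounds, since $\E(\cE-1)^3=2$. Finally, a limit point is either normal or, if $t_n\to t>0$, has the convolution factor $t(\cE-1)$. So it is atomless.
\end{proof}

Deleting from the path of $X$ its excursions from $0$ into the negative half-line gives the reflected walk. If $X_n\to+\infty$, these excursions have finite total length, so
\begin{equation}\label{eq:refl}
0\le T_{n+1}-\bar T_{(0,n]}\le\text{an a.s.\ finite random variable not depending on }n .
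\end{equation}
Moving the reflection point to $-\infty$ in Lemma~\ref{lem:spec}(a) gives the familiar formula $\Eo^xT_{x+1}=1+2W^x$.

\begin{lem}\label{lem:back}
If $x'<x$ and $W^x<\infty$, then for every $n$,
\[
\Po^x[X_n\le x']\le2\,\Pi_{(x',x]}\,\frac{1+W^{x'}}{1+W^x}.
\]
\end{lem}

\begin{proof}
The measure $\pi(u)=g_{u-1}+g_u$ on $\Z$ is invariant. By coupling, $u\mapsto\Po^u[X_n\le x']$ is non-increasing on each parity class. Summing over the $u\le x$ that have the parity of $x$, we get
\[
\Po^x[X_n\le x']\sum_{u\le x}g_u\le\pi((-\infty,x'])\le2\sum_{u\le x'}g_u .
\]
Now use $\sum_{u\le x}g_u=g_x(1+W^x)$.
\end{proof}

\subsection{Cycles of a sparse environment}

Assume \eqref{eq:trans}, and call $B_k=(S_{k-1},S_k]$ the $k$th block. The stationary ergodic sequences
\[
W_k=W^{S_k}=\sum_{i\le k}\xi_i\rho_i\cdots\rho_k,\qquad R_k=R((S_k,\infty))
\]
are a.s.\ finite. Fix $K\ge2$ with $\P[W_0\le K-1]>3/4$ and let
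\[
\tau=\min\{k\ge1:\ \Pi_{(0,S_k]}\le1/2,\ W((0,S_k])\le K\}.
\]
The first \emph{cycle} is $\Gamma_1=(0,S_\tau]$. Repeating the construction from its right end gives cycles $\Gamma_k=(b_{k-1},b_k]$, which carry i.i.d.\ words. Put
\[
z(A)=m(A)+|A|,\qquad Z_k=z(\Gamma_k)\ge1,\qquad \Gamma=\Gamma_1,\quad Z=Z_1 .
\]
We also need
\[
\tau(t)=\min\{k\ge1:\ t\,\Pi_{(0,S_k]}\le1/2,\ W((0,S_k])\le K-1\}.
\]
By \eqref{eq:concat}, if $i<\tau$ and $W((0,S_i])\le t$, then $\tau-i$ is at most $\tau(t)$ computed from the blocks after the $i$th.

Almost surely $\Pi_{(0,S_k]}$ decays exponentially, and for large $n$ there is $k\in[n,2n]$ with $W_k\le K-1$. Hence $\limsup_{t\to\infty}\tau(t)/\log t$ is bounded by a deterministic constant. Also $\log S_n=o(n)$ and $\max_{I\subset(0,S_n]}\log^+\Pi_I=o(n)$ by \eqref{eq:trans}, so $z((0,S_n])=e^{o(n)}$. Therefore
\begin{equation}\label{eq:short}
z((0,S_{\tau(t)}])/t\to0\quad\text{a.s.\ as }t\to\infty .
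\end{equation}

\begin{lem}\label{lem:cycles}
{\rm (a)} $\E\tau<\infty$. If $\E Z<\infty$, then $\E|\Gamma|^2<\infty$.

{\rm (b)} For $1\le l\le k$ and all $n$,
\begin{gather*}
s((0,b_k])^2\le C\sum_{i\le k}Z_i^2,\qquad
\Eo[T_{b_k+1}-T_{b_{k-1}+1}]\le C(\omega)Z_k,\\
\Po^{b_k}[X_n\le b_{k-l}]\le C(\omega)2^{-l}.
\end{gather*}
\end{lem}

\begin{proof}
(a) For a large fixed $j$, the event
\[
\{W_{k-j}\le K,\ W_k\le K,\ \rho_{k-j+1}\cdots\rho_k\le1/(2K)\}
\]
has positive probability. For $k\ge j$ it forces a cycle to end in $(S_{k-j},S_k]$. By the ergodic theorem the ends of cycles have positive density among the marked sites, so $\E\tau<\infty$.

On $\{Z\le t\}$ we have $W((0,S_i])\le t$ for all $i\le\tau$. Since $\P[\tau(t)\le C\log t]\ge1/2$ for large $t$, it follows that
\[
\P[\tau>n]\le\P[Z>t]+4\cdot2^{-n/(C\log t)} .
\]
If $\E Z<\infty$, taking $t=n^3$ gives $\E\tau^2<\infty$. Also $\E\xi^2<\infty$, because $Z\ge\xi_1(\xi_1-1)/2$. Wald's second identity gives $\E S_\tau^2<\infty$.

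(b) By \eqref{eq:concat}, $W((0,b_k])\le2K$ and $W^{b_k}\le2K+W_0$. This gives the last two bounds, using Lemma~\ref{lem:back} for the third.

For the first, consider intervals contained in $(0,b_k]$. Those with right end in $\Gamma_i$ have total weight at most $(1+2K)Z_i$. Those that reach back to $b_i+1$ and have their right end in $\Gamma_j$, $j>i$, have total weight at most $(1+2K)2^{i+1-j}Z_j$. Hence
\[
v((0,b_k])\le(1+2K)^2\Big(\sum_{i\le k}Z_i^2+2\sum_{i<j\le k}2^{i+1-j}Z_iZ_j\Big)\le5(1+2K)^2\sum_{i\le k}Z_i^2 ,
\]
and $m((0,b_k])\le(1+2K)\sum_{i\le k}Z_i^2$.
\end{proof}

The next lemma says that cycles with large $Z$ typically contain a single trap of comparable strength. It replaces the tail asymptotics used in earlier work. The proof is a good-$\lambda$ inequality.

\begin{lem}\label{lem:goodlambda}
There is $\eps_0>0$ such that $Z^*=Z\,\one\{1+y(\Gamma)>\eps_0Z\}$ satisfies
\[
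\E(Z\wedge t)^p\le2\,\E(Z^*\wedge t)^p+C\qquad\text{for } t>0,\ p\in\{1,2\}.
\]
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$. Let $i$ be the first index with $z((0,S_i])>t$, and let
\[
F=\{i\le\tau,\ 1+y((0,S_i])\le\eps t\}.
\]
This event is determined by the first $i$ blocks and implies $Z>t$.

An interval with right end in $B_i$ either contains $S_{i-1}+1$, or contains $S_i$, or consists of unmarked sites of $B_i$. If $\xi_i\ge2$, the middle unmarked site of $B_i$ lies in $\lfloor\xi_i^2/4\rfloor$ intervals of unmarked sites. So on $F$, Lemma~\ref{lem:spec}(c) gives $\xi_i^2\le8\eps t$ and $W((0,S_i])\le\eps t$, and shows that block $i$ increases $z$ by at most $2\eps t+\xi_i^2\le10\eps t$. By \eqref{eq:concat}, on $F$,
\[
Z\le t+10\eps t+\eps tR'+z',
\]
where $(R',z')$ is a copy of $(R_0,z((0,S_{\tau(t)}]))$ independent of $F$. By \eqref{eq:short} we can choose $\eps$ and $t_0$ so that $\P[F,\,Z>2t]\le\P[F]/9$ for $t\ge t_0$. Then $\P[t<Z\le2t]\ge8\P[F]/9$, and therefore
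\[
\P[Z>2t,\ 1+y(\Gamma)\le\eps t]\le\P[F,\,Z>2t]\le\tfrac18\P[t<Z\le2t].
\]
Apply this with $2^jt$ in place of $t$ and sum over $j\ge0$. With $\eps_0=\eps/4$ we obtain
\[
\P[Z>2t]\le\P[Z^*>2t]+\tfrac18\P[Z>t],\qquad t\ge t_0 .
\]
Integrate against $pt^{p-1}{\rm d}t$ over a bounded interval $[0,u]$, and use $2^p/8\le1/2$.
\end{proof}

The following lemma is modelled on results of Kesten \cite{Kes} and Erickson \cite{Eri} on i.i.d.\ sums with infinite mean.

\begin{lem}\label{lem:dominant}
{\rm (a)} Let $p\in\{1,2\}$ and $\E Z^p=\infty$. Almost surely there is a sequence of indices $k\to\infty$ along which
\[
1+y(\Gamma_k)>\eps_0Z_k\qquad\text{and}\qquad
\Big(\sum_{i<k}Z_i^p\Big)^{1/p}+\sum_{k<i\le k+k^{1/p}}Z_i=o(Z_k).
\]

{\rm (b)} Let $\E\xi=\infty$. Almost surely there is a sequence of indices $k\to\infty$ along which $S_{k-1}+W_{k-1}=o(\xi_k)$ and $R_k$ is bounded.
\end{lem}

\begin{proof}
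(a) The function $D(t)=t^p/\E(Z\wedge t)^p$, with $D(0)=0$, is non-decreasing, unbounded and continuous on $(0,\infty)$. Moreover $(Z^*\wedge t)^p/\E(Z\wedge t)^p\le D(Z^*)$. If $\E D(Z^*)$ were finite, dominated convergence would give $\E(Z^*\wedge t)^p=o(\E(Z\wedge t)^p)$, contrary to Lemma~\ref{lem:goodlambda}. So $\E D(Z^*)=\infty$.

Fix a small $\delta>0$ and choose $t_k$ with $D(t_k)=k/\delta$. Let $Z_k^*$ be the copy of $Z^*$ for the $k$th cycle. The events $E_k=\{Z_k^*>t_k\}$ are independent and $\sum_k\P[E_k]=\infty$. The event
\[
G_k=\Big\{\sum_{i<k}Z_i^p\le\delta^{1/2}t_k^p,\quad\sum_{k<i\le k+k^{1/p}}Z_i\le\delta^{1/4}t_k\Big\}
\]
is independent of $E_k$. We have $k\E(Z\wedge t_k)^p=\delta t_k^p$, and hence $k^{1/p}\E(Z\wedge t_k)\le\delta^{1/p}t_k$. Markov's inequality for the truncated sums gives $\P[G_k]\ge1-2\delta^{1/4}$. By (KS), $E_k\cap G_k$ occurs infinitely often with probability at least $(1-2\delta^{1/4})^2$. Let $\delta\to0$.

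(b) Repeat the argument with $p=1$, with $\xi$ in place of both $Z$ and $Z^*$, and with $G_k=\{S_{k-1}\vee W_{k-1}\le\delta^{1/2}t_k,\ R_k\le M\}$. Let $\delta\to0$ and then $M\to\infty$.
\end{proof}

\subsection{Excursions of the potential}\label{sub:exc}

Here the environment is i.i.d.\ and $H$ is unbounded. The strict descending ladder epochs of $V$ cut it into i.i.d.\ excursions, with lengths distributed as $\nu$ and heights distributed as $H$. Since $V$ drifts to $-\infty$, we have $\E\nu<\infty$. By Wald's identity $\E H\le\E\nu\,\E\log^+\rho<\infty$. For integers $k\ge0$ put
\begin{gather*}
G(k)=\P[H>k],\qquad u_k=\P[H\le k+1\mid H>k],\\
\phi_k=\E[e^{H-k};H\le k],\qquad\gamma_k=\phi_k/G(k).
\end{gather*}
Then
\begin{equation}\label{eq:rec}
\phi_{k+1}\le\phi_k/e+G(k)u_k,\qquad\text{and so}\qquad
\gamma_{k+1}\le\tfrac12\gamma_k+\tfrac43u_k\quad\text{if }u_k\le\tfrac14 .
\end{equation}
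Let $N_k$ be the end of the first excursion of height greater than $k$. It is a stopping time with mean $\E\nu/G(k)$. Let $H(A)=\max_{I\subset A}\log\Pi_I$. For an integer $h\ge0$, let $M_{k,h}$ be the sum of $\Pi_I$ over the intervals $I\subset(0,N_k]$ with $H(I)\le h$.

\begin{lem}\label{lem:first}
$\E M_{k,h}\le Ce^h\phi_h/G(k)$.
\end{lem}

\begin{proof}
Summing over the left end of $I$, and then over the excursion containing its right end, we get
\[
\E M_{k,h}\le\E N_k\ \E\sum_{n\ge1}e^{V_n}\one\{H((0,n])\le h\}
\le\frac{\E N_k}{1-\E e^{V_\nu}}\ \E\sum_{0\le n<\nu}e^{V_n}\one\Big\{\max_{j\le n}V_j\le h\Big\}.
\]
For an integer $l\ge0$, let $E_l$ be the event that $V$ enters $[l,\infty)$ before time $\nu$ and does so at a point of $[l,h]$. By transience of $V$ and the strong Markov property, the expected number of non-zero terms of the last sum with $V_n\in[l,l+1)$ is at most $C\P[E_l]$. After the entrance time, $V$ never exceeds its current value with probability $\P[\sup_nV_n\le0]>0$. So $\P[E_l]\le C\P[l\le H\le h]$. The last expectation is therefore at most
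\[
C\sum_le^{l+1}\P[l\le H\le h]\le Ce^h\phi_h .\qedhere
\]
\end{proof}

\section{Absence of other limit laws}\label{sec:types}

In this section we prove Theorem~\ref{thm:types}. Let $\omega^{n}$ denote the environment shifted by $n$. The shift by $S_1$, acting on $\omega$ together with its blocks, preserves $\P$ and is ergodic.

Write $s_k(\omega)=s((0,k))$. Then $s_k^2\ge\sum_{0<x<k}r_x\to\infty$ a.s. Let $\bar\cL_k(\omega)$ and $\cL_k(\omega)$ be the quenched laws of
\[
\frac{\bar T_{(0,k)}-\Eo\bar T_{(0,k)}}{2s_k}\qquad\text{and}\qquad\frac{T_k-\Eo\bar T_{(0,k)}}{2s_k}.
\]
By \eqref{eq:refl} their Prokhorov distance tends to zero. By Lemma~\ref{lem:limits} all their limit points have mean $0$ and variance $1$. Khinchin's convergence of types theorem shows that $T$ has a limit law in $\omega$ if and only if $\bar\cL_k(\omega)$ converges, and then the two limits are of the same type.

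Under $\Po$, the increment $T_{n+k}-T_n$ is independent of $T_n$ and has the law of $T_k$ in $\omega^n$. Taking $n=S_1$, we see that the existence and the value of $\lim_k\bar\cL_k$ are shift invariant. So either (iii) holds, or both $\cL_k$ and $\bar\cL_k$ converge a.s.\ to a deterministic law $\cL$. Assume the latter, and let $Y,Y'$ be independent with law $\cL$.

\begin{prop}\label{prop:two}
$\cL$ is the law of $\cN$ or of $\cE-1$.
\end{prop}

\begin{proof}
By Egorov's theorem there is a set $E$ of positive probability on which $\cL_k\to\cL$ and $\bar\cL_k\to\cL$ uniformly. Shrinking $E$, we may assume that $\sup_Es_k<\infty$ for each $k$. Fix a typical $\omega$. By the ergodic theorem there are $n_i\to\infty$ with $\omega^{n_i}\in E$. Define
\[
k_i=\min\{k:s_k(\omega^{n_i})\ge s_{n_i}(\omega)\},\qquad
w_i=\frac{s_{k_i}(\omega^{n_i})}{s_{n_i}(\omega)}\ge1 .
\]
Since $s_{n_i}(\omega)\to\infty$ and each $s_k$ is bounded on $E$, we have $k_i\to\infty$. By uniformity, both $\cL_{k_i}(\omega^{n_i})$ and $\bar\cL_{k_i}(\omega^{n_i})$ tend to $\cL$. Passing to a subsequence, let $w_i\to w\in[1,\infty]$.

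Suppose $w<\infty$. Write $T_{n_i+k_i}=T_{n_i}+(T_{n_i+k_i}-T_{n_i})$. After centering and division by $2s_{n_i}(\omega)$, this converges to $Y+wY'$. As $\cL_k(\omega)\to\cL$, convergence of types gives
\[
Y+wY'\overset{d}{=}\sqrt{1+w^2}\;Y .
\]
Thus $(1+w^3)\E Y^3=(1+w^2)^{3/2}\E Y^3$, and so $\E Y^3=0$. By Lemma~\ref{lem:limits}, $\cL$ is normal.

Suppose $w=\infty$. In the environment $\omega^{n_i}$ we then have $s_{k_i-1}=o(s_{k_i})$, by the minimality of $k_i$. For $A=(0,k_i)$, Lemma~\ref{lem:spec}(b) gives
\[
s_{k_i}^2-y(A)(1+y(A))\le s_{k_i-1}^2 .
\]
Hence $y(A)/s(A)\to1$, and $\cL$ is the law of $\cE-1$ by Lemma~\ref{lem:limits}.
\end{proof}

\begin{prop}\label{prop:super}
If $\cL$ is the law of $\cE-1$, then $\log y((0,S_n])/\log n\to\infty$ a.s.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:limits}, $y_1((0,b])\to\infty$ and $y_2((0,b])=o(y_1((0,b]))$ a.s. Fix $\eps\in(0,1)$. Call a site $a$ \emph{good} if $y((a,a+M'])>M$ and
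\[
4(1+y_1(A))(1+y_2(A))\le\eps^2y_1(A)^2\qquad\text{for every }A=(a,b]\text{ with }y(A)>M .
\]
Choosing $M$ large and then $M'$ large, the site $0$ is good with positive probability. So a positive fraction of the sites $S_k$ are good.

Let $N(t)$ be the supremum, over finite intervals $A$ with $y(A)\le t$, of the number of good sites $a$ with $a+1\in A$. Shortening $A$ from the left, we may always assume that $\min A-1$ is good. If $y(A)\le M$, then $|A|<M'$. In particular $N(M)\le M'$.

Now let $\max(M,\eps t)<y(A)\le t$, and let $x$ be the first site of $A$ with $y(A\cap(-\infty,x])>\eps t$. Then $y(A\cap(-\infty,x))\le\eps t$. By Lemma~\ref{lem:spec}(d),
\[
y(A\cap[x+2,\infty))\le\eps^2t^2/(\eps t)=\eps t .
\]
Therefore $N(t)\le\max(M',2N(\eps t)+2)$. It follows that $N(t)\le Ct^\delta$ for $t\ge M$, where $\delta=\log2/\log(1/\eps)$.

On the other hand, $\liminf_nN(y((0,S_n]))/n>0$. Hence $\liminf_n\log y((0,S_n])/\log n\ge1/\delta$. Let $\eps\to0$.
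\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Only the last claim remains. Let $\EE T_{S_1}^\eps<\infty$ with $\eps\le1$. By stationarity $\EE T_{S_n}^\eps\le Cn$, so $\PP[T_{S_{n+1}}>n^{2/\eps}]\to0$. But under $\Po$, the time $T_{S_{n+1}}$ stochastically dominates a geometric variable of mean $y((0,S_n])$. In case (ii), Proposition~\ref{prop:super} would make this probability tend to one.
\end{proof}

For a sparse environment we record a consequence:
\begin{equation}\label{eq:nopoly}
\text{if }\E\rho^\eps+\E\xi^\eps<\infty\text{ for some }\eps>0,\text{ then $T$ has no exponential limit law.}
\end{equation}
Indeed, for small $\delta>0$ we then have $\E\rho^\delta<1$ and $\E(\xi\rho)^\delta<\infty$, so $\E W_0^\delta<\infty$. Hence $\Eo T_{S_1}=\xi_1^2+2\xi_1W_0$ has a finite moment of small order, and by Jensen's inequality so does $T_{S_1}$.

\section{Absence of a strong limit}\label{sec:absence}

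In Subsections~\ref{sub:T}--\ref{sub:strong} the environment is sparse and satisfies \eqref{eq:trans}.

\subsection{Hitting times}\label{sub:T}

\begin{prop}\label{prop:noCLT}
If $\E Z^2=\infty$, then a.s.\ $T$ has no normal limit law. If $\E Z^2<\infty$, then \eqref{eq:M} holds.
\end{prop}

\begin{proof}
Let $\E Z^2=\infty$. Along the sequence of Lemma~\ref{lem:dominant}(a) with $p=2$, we have $Z_k\to\infty$ and $y((0,b_k])\ge\eps_0Z_k-1$. By Lemma~\ref{lem:cycles}(b), $s((0,b_k])=O(Z_k)$. Lemma~\ref{lem:limits} excludes a normal limit.

Let $\E Z^2<\infty$. Since $S_n\le b_n$, Lemma~\ref{lem:cycles}(b) gives $v((0,S_n])=O(n)$ a.s. Keep only the pairs of intervals that end at a common marked site, and the pairs of unmarked intervals through the middle of a gap. For every $d$,
\[
v((0,S_n])\ge\sum_{k=d}^n\Big(W((S_{k-d},S_k])^2+\lfloor\xi_k^2/4\rfloor^2\Big).
\]
Apply the ergodic theorem and let $d\to\infty$. We get $\E W_0^2<\infty$ and $\E\xi^4<\infty$. Since $W_1=\rho_1(\xi_1+W_0)$,
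\[
\E W_0^2\ge\E[\xi^2\rho^2]+\E\rho^2\,\E W_0^2 ,
\]
which gives the other two conditions in \eqref{eq:M}.
\end{proof}

\subsection{Position: moderately sparse random environment}

\begin{lem}\label{lem:atom}
Fix $\omega$. Suppose that for each $q\in(0,1)$ there are times $n_i\to\infty$, sites $c_i$, and numbers $d_i>0$ and $l_i=o(d_i)$ such that
\[
\liminf_i\Po[|X_{n_i}-c_i|\le l_i]\ge q,\qquad\liminf_i\Po[X_{n_i}\ge c_i+d_i]>0 .
\]
Then $X$ has no limit law in $\omega$.
\end{lem}

\begin{proof}
Let $(X_n-C_n)/A_n$ converge in distribution. Tightness forces $\liminf_iA_{n_i}/d_i>0$. So $l_i=o(A_{n_i})$, and the limit has an atom of mass at least $q$. As $q$ is arbitrary, the limit is degenerate.
\end{proof}

\begin{prop}\label{prop:mod}
If $\E\xi<\infty$ and $\E Z^2=\infty$, then a.s.\ $X$ has no limit law.
\end{prop}

\begin{proof}
Let $p=1$ if $\E Z=\infty$, and $p=2$ otherwise. Then $\E Z^p=\infty$. By Lemma~\ref{lem:cycles}(a) and Wald's identity, $\E|\Gamma|^p<\infty$. With $d=\lfloor k^{1/p}\rfloor$ we thus have $\max_{i\le k}|\Gamma_i|=o(d)$ a.s.

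Fix a typical $\omega$ and let $k$ run along the sequence of Lemma~\ref{lem:dominant}(a). Put $\Theta_i=T_{b_i+1}$ and $a_k=\Eo\bar T_{(0,b_{k-1}]}$. By \eqref{eq:refl} and Lemma~\ref{lem:cycles}(b),
\[
\frac{\Theta_{k-1}-a_k}{Z_k}\to0,\qquad\frac{\Theta_{k+d}-\Theta_k}{Z_k}\to0
\]
in $\Po$-probability, and $(\Theta_k-a_k)/Z_k$ is tight. Along a subsequence it converges to some $\Xi\ge0$. The law of $\Xi$ is atomless, because $L_{(0,b_k]}$ has an independent geometric summand of mean at least $\eps_0Z_k-1$.

Given $q\in(0,1)$, choose $u>0$ such that $\Xi>u$ with probability $q$, and let $n=\lfloor a_k+uZ_k\rfloor$. We use the last bound of Lemma~\ref{lem:cycles}(b) twice.

With probability tending to $q$ we have $\Theta_{k-1}\le n<\Theta_k$. Up to probability $C(\omega)2^{-l}$, we then have $X_n\in(b_{k-1-l},b_k]$. If $l\to\infty$ slowly, this interval has length $o(d)$.

With probability tending to $1-q$ we have $\Theta_{k+d}\le n$. Up to a vanishing probability, we then have $X_n>b_{k+\lfloor d/2\rfloor}\ge b_k+\lfloor d/2\rfloor$. Lemma~\ref{lem:atom} applies.
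\end{proof}

\subsection{Position: strong sparsity}\label{sub:strong}

When $\E\xi=\infty$ a trap need not be narrow, and we look instead at the walk inside a very long gap.

\begin{prop}\label{prop:strong}
If $\E\xi=\infty$, then a.s.\ $X$ has no limit law.
\end{prop}

\begin{proof}
Fix a typical $\omega$ and let $k$ run along the sequence of Lemma~\ref{lem:dominant}(b). We pass to subsequences freely. Write $c=S_{k-1}$ and $\zeta_n=(X_n-c)/\xi_k$. As $c=o(\xi_k)$ and $X$ is bounded below, $\inf_n\zeta_n\to0$ in probability.

Between $T_c$ and $T_{S_k}$, the steps along edges to the left of $c$ take mean time $2\xi_kW_{k-1}=o(\xi_k^2)$. The remaining steps form a simple random walk reflected at $c$. Hence
\begin{equation}\label{eq:RBM}
\begin{gathered}
(\zeta_{T_c+\lfloor u\xi_k^2\rfloor})_{u\ge0},\text{ stopped on reaching $1$, converges in law}\\
\text{to reflected Brownian motion stopped at $1$.}
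\end{gathered}
\end{equation}
With $s_c=s((0,c))$ as in Section~\ref{sec:types}, we may assume that one of two cases holds.

\emph{Case 1: $\xi_k^2=O(s_c)$.} By Lemma~\ref{lem:limits} and \eqref{eq:refl}, we may assume that $T_c$, centered and divided by $s_c$, converges to an atomless law. Given $q$, choose $n$ with $\Po[T_c>n]\to q$. On $\{T_c>n\}$ we have $\zeta_n\to0$ in probability.

For a small fixed $\eta>0$ we have $\Po[T_c\le n-\eta\xi_k^2]\ge(1-q)/2$ for large $k$. By \eqref{eq:RBM}, the walk reaches $c+\lfloor\xi_k/2\rfloor$ before time $n$ with probability bounded away from zero. Inside the gap $W^{c+l}=W_{k-1}+l$. So by Lemma~\ref{lem:back}, on this event $\zeta_n>1/8$ with conditional probability at least $1/2-o(1)$. Lemma~\ref{lem:atom} applies.

\emph{Case 2: $s_c=o(\xi_k^2)$.} Let $a=\Eo\bar T_{(0,c)}$, so that $(T_c-a)/\xi_k^2\to0$ in probability. Put $\zeta(u)=\zeta_{\lfloor a+u\xi_k^2\rfloor}$. Suppose that $X$ has a limit law. If $u_k\to0$ slowly enough, then \eqref{eq:RBM} gives $\zeta(u_k)/\sqrt{u_k}\Rightarrow|\cN|$. So the limit law is of the type of $|\cN|$.

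For fixed $u>0$, the distribution function of $\zeta(u)$ is therefore uniformly within $o(1)$ of that of $e_k(u)+\sqrt{w_k(u)}\,|\cN|$, for some numbers $e_k(u)$ and $w_k(u)>0$. By \eqref{eq:RBM}, $\zeta(u)$ lies in any given open subinterval of $(0,1)$ with probability bounded away from zero, and its negative part tends to zero. Hence $e_k(u)\to0$, and $w_k(u)$ stays in a compact subset of $(0,\infty)$.

Take a smooth non-increasing function $f$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Let $\Phi_k(u)=\Eo f(\zeta(u))$. The walk is symmetric wherever $f(\zeta_n)$ can change, so Taylor's formula gives
\[
\Phi_k(u')-\Phi_k(u)=\frac12\int_u^{u'}\Eo f''(\zeta(t))\,{\rm d}t+o(1).
\]
Along a subsequence, $\Phi_k$ thus converges to a Lipschitz function $\Phi$. The function $\psi(w)=\E f(\sqrt w|\cN|)$ satisfies
\[
\psi'(w)=\tfrac12\E f''(\sqrt w|\cN|)<0 .
\]
So $w_k(u)\to w(u)=\psi^{-1}(\Phi(u))$, and in the limit the identity above reads $\Phi'(u)=\psi'(w(u))$. Hence $w'=1$, and there is a constant $w_0$ such that
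\begin{equation}\label{eq:free}
\zeta(u)\Rightarrow\sqrt{u+w_0}\,|\cN|\qquad\text{for every }u>0 .
\end{equation}

Since $\int_1^\infty\P[\sqrt{u+w_0}\,|\cN|<1]\,{\rm d}u=\infty$, Fatou's lemma shows that the expected total time spent in $(c,S_k)$, divided by $\xi_k^2$, tends to infinity. The expected number of visits to $x\in(c,S_k)$ is
\[
(g_{x-1}+g_x)\sum_{j\ge x}g_j^{-1}=2\big(S_k-x+\rho_k(1+R_k)\big).
\]
As $R_k$ is bounded, it follows that $\rho_k/\xi_k\to\infty$.

Until it first steps to $S_k+1$, the walk observed along the edges of the gap is a simple random walk reflected at both ends. So within $2\xi_k^2$ steps after $T_c$, and before that first step, the number of its visits to $S_k$ divided by $\xi_k$ is tight. At each visit it steps to the right with probability $1/(1+\rho_k)=o(1/\xi_k)$. Therefore $\Po[\zeta(1)>1]\to0$, which contradicts \eqref{eq:free}.
\end{proof}

\subsection{Necessity of the series test}

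\begin{prop}\label{prop:necP}
If, in an i.i.d.\ environment, $T$ a.s.\ has an exponential limit law, then \eqref{eq:P} holds.
\end{prop}

\begin{proof}
By \eqref{eq:nopoly} and $H\ge\log\rho_1$, the variable $H$ is unbounded and $G(k)$ does not decay exponentially. We use the notation of Subsection~\ref{sub:exc}. Let
\[
\cK=\{k:\phi_{k+1}\le4G(k)u_k\}.
\]

\emph{Step 1: $\sum_{k\in\cK}u_k^2<\infty$.} Suppose not. Let $E_k$ be the event that the first two excursions of height greater than $k$ both have height at most $k+1$. Then $\P[E_k]=u_k^2$. These events are pairwise independent. Indeed, $E_k$ depends only on which heights fall in $(k,k+1]$ and which exceed $k+1$. For $l>k$, the event $E_l$ depends only on the successive values of the heights that exceed $k+1$, and these values are independent of that pattern.

Let $A'=(0,N_k]$, and let $A''$ be the following interval, which ends with the second excursion of height greater than $k$. The two intervals carry i.i.d.\ words. On $E_k$ we have $m(A')=M_{k,k+1}$. For $k\in\cK$, Lemma~\ref{lem:first} gives
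\[
\E[m(A')\mid E_k]=\E[m(A'')\mid E_k]\le\frac{Ce^{k+1}\phi_{k+1}}{G(k)u_k}\le Ce^k .
\]
Let $A^\circ$ be $A''$ without its last excursion. The word on $A^\circ$ is independent of $E_k$, and
\[
R(A'')\le R(A^\circ)+\Pi_{A^\circ}m(A'').
\]
Here $R(A^\circ)$ is stochastically dominated by $R_0$. The number of excursions in $A^\circ$ is geometric with parameter $G(k)$, and $G(k)=o(1/k)$ because $\E H<\infty$. By the law of large numbers for the ladder heights, $e^k\Pi_{A^\circ}\to0$ in probability. By \eqref{eq:concat},
\[
m(A'\cup A'')\le m(A')+m(A'')+m(A')R(A'').
\]
So there is a constant $M$ such that $\P[m(A'\cup A'')\le Me^k\mid E_k]\ge1/2$ for all large $k\in\cK$. By (KS), with positive probability this bound and $E_k$ hold together for infinitely many $k$.

For such $k$, the interval $A=A'\cup A''$ contains two separated intervals with $\Pi_I>e^k$, namely the rising parts of the two high excursions. By Lemma~\ref{lem:spec}(c) and (d),
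\[
4(1+y_1(A))(1+y_2(A))\ge(e^k-1)^2,\qquad\text{while}\quad y_1(A)\le Me^k .
\]
So $y_2(A)/y_1(A)$ does not tend to zero, contrary to Lemma~\ref{lem:limits}.

\emph{Step 2.} We have $\gamma_k\le1$ infinitely often. Otherwise $\phi_k>G(k)$ for large $k$. By \eqref{eq:rec}, $\phi_{k+1}+G(k+1)\le\phi_k/e+G(k)$, so $\phi_k+G(k)$ would decay exponentially.

If $\gamma_k\le1$ and $u_k>1/4$, then $\phi_{k+1}\le G(k)(1/e+u_k)\le4G(k)u_k$, so $k\in\cK$. By Step 1 this happens only finitely often. If $\gamma_k\le1$ and $u_k\le1/4$, then $\gamma_{k+1}\le1$ by \eqref{eq:rec}. By induction, $u_k\le1/4$ for all large $k$.

For $k\notin\cK$ we have $u_k<\gamma_{k+1}/4$. Inserting this into \eqref{eq:rec} gives, for all large $k$,
\[
\gamma_{k+1}\le\tfrac34\gamma_k+2u_k\one\{k\in\cK\}.
\]
By Step 1, $\sum\gamma_k^2<\infty$. Hence also $\sum_{k\notin\cK}u_k^2<\infty$.
\end{proof}

\section{Proofs of the strong quenched limit laws}\label{sec:proof}

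\subsection{The normal law}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
If \eqref{eq:M} fails, then $\E Z^2=\infty$ by Proposition~\ref{prop:noCLT}. Part (b) then follows from Propositions~\ref{prop:noCLT}, \ref{prop:mod} and~\ref{prop:strong}, Theorem~\ref{thm:types} and \eqref{eq:nopoly}. Assume now \eqref{eq:M}.

\emph{Hitting times.} We follow the usual route \cite{Ali,Gol}. By Minkowski's inequality $\E W_0^2<\infty$. So
\[
\beta_k=\sum_{I:\,\max I\in B_k}\Pi_I\le\xi_k^2+\xi_kW_{k-1}+W_k
\]
has a finite second moment. The crossing times $\T_k=T_{S_k+1}-T_{S_{k-1}+1}$ are independent under $\Po$. In Lemma~\ref{lem:spec}(a), take the difference of the formulas for $(a,S_k]$ and $(a,S_{k-1}]$, and let $a\to-\infty$. This gives $\Eo\T_k=\xi_k+2\beta_k$ and
\[
\tfrac14\var_\omega\T_k\le\beta_k+\beta_k^2+2\sum_{i<k}\beta_i(1+W_i)\,\rho_{i+1}\cdots\rho_{k-1}\,(\xi_k+\rho_k).
\]
The right-hand side is integrable because $\E\rho<1$. Put $\mu=\EE\T_1/\E\xi$ and $\sigma^2=\E\var_\omega\T_1/\E\xi$.

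The quenched laws of the $\T_k$ form a stationary ergodic sequence. The ergodic theorem, applied to their truncated second moments, gives Lindeberg's condition for a.e.\ $\omega$. Since $\var_\omega\T_k=o(k)$ a.s., an incomplete last block is negligible. This proves the limit theorem for $T$, and also $\Eo T_x/x\to\mu$. By Proposition~\ref{prop:noCLT} we now know that $\E Z^2<\infty$.

\emph{Position.} As in \cite{Gol}, the point is to show that $\Eo T_x$ is linear on windows of length of order $\sqrt x$.

Let $(U_k)$ be a stationary, finitely dependent, non-negative sequence with $\E U_1^2<\infty$. We claim that, for every $M$,
\begin{equation}\label{eq:local}
\max_{l\le M\sqrt k}|U_{k+1}+\dots+U_{k+l}-l\,\E U_1|=o(\sqrt k)\quad\text{a.s.}
\end{equation}
The Hsu--Robbins theorem \cite{HR} states that $\sum_n\P[|U_1+\dots+U_n-n\E U_1|>\delta n]<\infty$ for every $\delta>0$ when the terms are i.i.d.\ with finite variance. Splitting into residue classes extends it to our sequence. Cut $\N$ into consecutive windows, the $j$th of length $\lceil\eta j\rceil$. By the Borel--Cantelli lemma, the averages of $U$ over these windows converge a.s.\ to $\E U_1$. The windows near $k$ have length $(1+o(1))\sqrt{2\eta k}$. Since $U_k\ge0$, the maximum in \eqref{eq:local} is eventually at most $C\sqrt{\eta k}$. Let $\eta\to0$.

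Now
\[
\Delta_k=\Eo[T_{b_k+1}-T_{b_{k-1}+1}]=|\Gamma_k|+2m(\Gamma_k)+2W^{b_{k-1}}R(\Gamma_k).
\]
For $k>j$, replacing $W^{b_{k-1}}$ by $W((b_{k-1-j},b_{k-1}])$ changes $\Delta_k$ by at most $C(\omega)2^{-j}Z_k$. It produces a stationary, finitely dependent sequence bounded by $CZ_k$. Apply \eqref{eq:local} to this sequence, to $(Z_k)$ and to $(|\Gamma_k|)$, and let $j\to\infty$. As $\Eo T_x$ is increasing and $\Eo T_x/x\to\mu$, we obtain
\[
\Eo T_{x'}-\Eo T_x=\mu(x'-x)+o(\sqrt x)\qquad\text{uniformly for }|x'-x|\le M\sqrt x .
\]
In particular $x_n\sim n/\mu$ and $\Eo T_{x_n}=n+o(\sqrt n)$. For $x=\lfloor x_n+u\sqrt n\rfloor$, the limit theorem for $T$ gives
\[
\Po[T_x>n]\to\P[\cN\le u\mu^{3/2}/\sigma].
\]
Clearly $T_x>n$ implies $X_n<x$. Conversely, the number of cycles inside $(x-\eta\sqrt n,x)$ tends to infinity for each $\eta>0$. So Lemma~\ref{lem:cycles}(b) gives $\Po[T_x\le n,\ X_n\le x-\eta\sqrt n]\to0$. This proves the limit theorem for $X$.
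\end{proof}

\subsection{The exponential law}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
For $\xi\equiv1$, condition \eqref{eq:M} reads $\E\rho^2<1$. In view of Theorems~\ref{thm:types} and~\ref{thm:sparse} and Proposition~\ref{prop:necP}, it remains to show that \eqref{eq:P} implies $T_n/\Eo T_n\Rightarrow\cE$ for a.e.\ $\omega$.

By \eqref{eq:P} and \eqref{eq:rec}, $\sum\gamma_k^2<\infty$. Fix $\delta\in(0,1/e)$ and let
\[
q_k=\P[\delta e^k<m((0,n])\le e^k\text{ for some }n].
\]
If $m((0,n])\le e^k$, then $H((0,n])\le k$. So $n<N_k$ and $m((0,n])\le M_{k,k}$. By Markov's inequality and Lemma~\ref{lem:first}, $q_k\le C\gamma_k/\delta$. Hence $\sum q_k^2<\infty$.

Let $\chi_k$ be the first site $x$ with $m((0,x])>\delta e^k$. It is a stopping time. Therefore the event
\[
\{m((0,\chi_k])\le e^k\}\cap\{\delta e^k<m((\chi_k,n])\le e^k\text{ for some }n\}
\]
has probability $q_k^2$, and a.s.\ it occurs for only finitely many $k$.

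Let $n$ be large, put $A=(0,n]$, and define $k$ by $e^{k-1}<m(A)\le e^k$. Then $\chi_k\in A$. By the above, both $m((0,\chi_k))$ and $m((\chi_k,n])$ are at most $\delta e^k$. Of two separated intervals, at least one avoids $\chi_k$. Hence
\[
m(A)^2-v(A)=\sum_{I\not\sim J}\Pi_I\Pi_J\le4\delta e^km(A)\le4e\delta\,m(A)^2 .
\]
As $\delta$ is arbitrary, $v(A)\sim m(A)^2$. By Lemma~\ref{lem:spec}(a), $v\le ym$ and $y\le m$. So $y(A)\sim m(A)\sim s(A)$, and Lemma~\ref{lem:limits} gives $L_A/m(A)\Rightarrow\cE$. In particular, $T$ has an exponential limit law.

By Proposition~\ref{prop:super}, $n=o(m(A))$. Finally,
\[
\Eo T_{n+1}=n+1+2m(A)+2W_0(1+R(A))\sim2m(A),
\]
and \eqref{eq:refl} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
Let $Q(x)=-\log\P[\log\rho>x]$. For large $x$ it equals $x^a$ or $a\log x$, and both $Q'(x)$ and $Q(x)/x$ decrease to zero. Choose $c>0$ such that $\log^+\!\rho\cdot e^{cQ(\log^+\rho)}$ is integrable. For large $t$ put $\kappa=cQ(t)/t$. Then $\kappa x\le cQ(x)+C$ for $0\le x\le t$. By dominated convergence for $\rho\ge1$ and Fatou's lemma for $\rho<1$,
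\[
\limsup_{t\to\infty}\E\big[(\rho^\kappa-1)/\kappa;\ \log\rho\le t\big]\le\E\log\rho<0 .
\]
So for large $t$, the process $e^{\kappa V_n}$, set to zero from the first step of $V$ larger than $t$, is a supermartingale. Take $t=\eps k$ with $\eps$ small and fixed. For large $k$, the probability that $V$ exceeds $k$ before that step is at most
\[
e^{-\kappa k}=e^{-cQ(\eps k)/\eps}\le e^{-2Q(k)}.
\]

Outside this event, $H>k$ requires that the first step larger than $t$ occurs at a time $i\le\nu$, with $\max_{n<i}V_n\le k$. Condition on such an $i$ and on all other steps. Increasing the $i$th step increases $\max_{i\le n<\nu}V_n$ by at least the same amount. So there is $x\ge t$ such that, up to a null set, $H>k$ exactly when the $i$th step exceeds $x$, and $H>k+1$ whenever it exceeds $x+1$. Moreover,
\[
\P[\log\rho\le x+1\mid\log\rho>x]\le Q'(t).
\]
Since $G(k)\ge e^{-Q(k)}$, we conclude that $u_k\le Q'(\eps k)+e^{-Q(k)}$ for large $k$. This is square summable in the polynomial case, and in the Weibull case when $a<1/2$.

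In the Weibull case with $a\ge1/2$, the same decomposition gives
\[
G(k)\le e^{-2Q(k)}+\E\nu\,e^{-Q(\eps k)},
\]
so $\liminf_kk^{-1/2}|\log G(k)|>0$. But $\sum u_k^2<\infty$ would give $|\log G(k)|=o(\sqrt k)$, by the Cauchy--Schwarz inequality. So \eqref{eq:P} fails. As $\E\rho^2=\infty$, Theorem~\ref{thm:iid}(iii) applies.
\end{proof}

\end{document}
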